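# Fixed-energy harmonic functions from the intermediate value theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abrams and Kenyon proved that any positive edge energies and any compatible orientation of a finite network are realized by a unique choice of conductances. We give a short elementary proof. Uniqueness holds because any two solutions are harmonic for the geometric mean of their conductances. Existence follows by moving one vertex to the boundary and applying the intermediate value theorem. The proof uses no calculus, convexity or optimization. It also covers non-symmetric weights, for which the equations are not those of a gradient.

## 1. Introduction

Let $G=(V,E)$ be a finite connected graph with a nonempty *boundary* $B\subseteq V$ and boundary values $u:B\to\mathbb R$. The vertices outside $B$ are *interior*. Parallel edges are allowed, and sums over $y\sim x$ have one term for each edge at $x$.

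Given *conductances* $c\in(0,\infty)^E$, a function $f:V\to\mathbb R$ is *$c$-harmonic* if
$$\Delta_c f(x):=\sum_{y\sim x}c_{xy}\,(f(x)-f(y))=0\qquad\text{for all }x\notin B.$$
Such a function attains its maximum and minimum on $B$. Indeed, each interior value is a weighted average of the neighbouring values, so an extreme value spreads from neighbour to neighbour until it reaches $B$. By this *maximum principle*, $u$ has exactly one $c$-harmonic extension $h_c$. The *energy* of $h_c$ on the edge $xy$ is $c_{xy}(h_c(x)-h_c(y))^2$.

An orientation $\sigma$ of $G$ is *compatible* with $(B,u)$ if:

* **(C1)** it has no directed cycle;
* **(C2)** no interior vertex is a source or a sink;
* **(C3)** $u(p)>u(q)$ whenever a directed path of positive length leads from $p\in B$ to $q\in B$.

Call a function $h$ *descending* if $h(x)>h(y)$ for every edge $x\to y$ of $\sigma$.

**Theorem 1** (Abrams–Kenyon [1, Theorem 1]). *For every compatible orientation $\sigma$ and every $\mathcal E\in(0,\infty)^E$, there is exactly one $c\in(0,\infty)^E$ such that $h_c$ is descending and has energies $\mathcal E$.*

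### Earlier proofs

The original proof [1, §§3–4] computes the Jacobian of the map from conductances to energies, shows that the map is proper, and applies covering space theory.

The simplest earlier proof that I know is variational [1, Theorem 2 and §5.1]. In full, it has five steps.

1. The polytope $P$ of descending extensions of $u$ is nonempty.
2. $P$ is bounded.
3. By compactness of $\overline P$, the product $M(h)=\prod_{x\to y}(h(x)-h(y))^{\mathcal E_{xy}}$ has a maximum, and the maximum lies in $P$.
4. Differentiating $\log M$ identifies its critical points with the desired harmonic functions.
5. $\log M$ is strictly concave, so there is only one critical point.

This method goes back to Stieltjes (see [7, §6.7]). Lutz [6] showed that Theorem 1 is a case of Varchenko's theorem on products of powers of linear functions [8, Theorem 1.2.1], which covers steps 3–5. See [5] for a recent account. The planar case amounts to prescribing the areas in a rectangle tiling, and is treated in [9, 3, 4].

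### What is new

The contribution is the proof in Section 2, which to my knowledge is new. It assumes only the maximum principle above and the intermediate value theorem. It allows repeated boundary values and edges between boundary vertices.

* **Uniqueness** reduces, by cancelling one factor, to uniqueness in the ordinary linear Dirichlet problem.
* **Existence** is a single induction. Its first half is just the natural proof of step 1, which chooses values one vertex at a time from an open interval. Its second half shows that one value in that interval already solves the problem.

Steps 2–5 are therefore not needed. The variational proof is also short, and the gain is less in line count than in the number and level of the ingredients. There is no functional to find, and no compactness argument, differentiation or concavity. The same proof gives a more general result, Theorem 2.

Two ideas have precedents in [1]. Abrams and Kenyon show that a complex solution $h$ is real by using the weights $\mathcal E_{xy}/|h(x)-h(y)|^2$ (proof of their Theorem 3), and our lemma is a two-function version of that device. With one interior vertex, our existence argument is the interlacing argument for a star [1, §6]. More generally, comparing two states of a monotone nonlinear network is a classical technique; see Duffin [2].

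## 2. Proof of Theorem 1

Fix $G$, $\sigma$ and $\mathcal E$. As in [1], for descending $h$ put
$$Lh(x)=\sum_{y\sim x}\frac{\mathcal E_{xy}}{h(x)-h(y)}.$$
A *solution* for $(B,u)$ is a descending function $h$ with $h=u$ on $B$ and $Lh=0$ off $B$.

The only conductances that give a descending $h$ the energies $\mathcal E$ are $c_{xy}=\mathcal E_{xy}/(h(x)-h(y))^2$, and for these $\Delta_c h=Lh$. So the conductances sought in Theorem 1 correspond bijectively to solutions. We show that there is exactly one solution.

**Lemma.** *Solutions $h$ for $(B,u)$ and $k$ for $(B,u')$ are harmonic for a common choice of conductances.*

*Proof.* Put
$$\gamma_{xy}=\frac{\mathcal E_{xy}}{(h(x)-h(y))\,(k(x)-k(y))}.$$
This is positive because $h$ and $k$ are both descending. Cancelling a factor gives $\Delta_\gamma h=Lk$ and $\Delta_\gamma k=Lh$, and both vanish off $B$. $\square$

**Uniqueness.** If $u=u'$, then $h$ and $k$ are both the $\gamma$-harmonic extension of $u$, so $h=k$.

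**Existence.** We induct on $|V\setminus B|$, over all $(B,u)$ with which $\sigma$ is compatible. If $B=V$, then $u$ is a solution by (C3). Otherwise, fix an interior vertex $x$.

*Move $x$ to the boundary.* By (C1) and (C2), following the arrows from $x$, forwards or backwards, leads to $B$. Let $a$ be the largest value of $u$ at a boundary vertex reachable from $x$. Let $b$ be the smallest value of $u$ at a boundary vertex from which $x$ is reachable. Then $a<b$ by (C3).

For $t\in(a,b)$, declare $x$ a boundary vertex with value $t$. Conditions (C1) and (C2) persist, and (C3) holds for paths starting or ending at $x$ because $a<t<b$. By induction, the new problem has a solution $h_t$. It solves the original problem as soon as $t$ is a zero of
$$F(t):=Lh_t(x)=\sum_{y\sim x}\frac{\mathcal E_{xy}}{t-h_t(y)}.$$

*Choose $t$.* Let $a<s<t<b$. By the lemma, $h_t-h_s$ is harmonic off $B\cup\{x\}$ for some conductances. It equals $0$ on $B$ and $t-s$ at $x$, so the maximum principle gives
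$$0\le h_t-h_s\le t-s.$$
Hence each denominator $t-h_t(y)$ is continuous and nondecreasing in $t$. Its sign is fixed by $\sigma$, so every term of $F$ is continuous and nonincreasing.

Let $x\to y$ be the first edge of a directed path to a boundary vertex of value $a$. Then $a\le h_t(y)<t$, so the term of this edge tends to $+\infty$ as $t\downarrow a$. No other term decreases as $t\downarrow a$, so $F(t)\to+\infty$.

Symmetrically, the last edge $y\to x$ of a directed path from a boundary vertex of value $b$ has $t<h_t(y)\le b$, and so $F(t)\to-\infty$ as $t\uparrow b$. By the intermediate value theorem, $F$ has a zero. $\blacksquare$

## 3. Consequences

The proof of Theorem 1 is complete, and nothing below is needed for it.

### Non-symmetric weights

**Theorem 2.** *Give each edge $xy$ two positive weights $\mathcal E_{xy}$ and $\mathcal E_{yx}$, not necessarily equal, and define $L$ by the same formula. For each orientation $\sigma$ compatible with $(B,u)$ there is exactly one solution $h$. If $\sigma$ is also compatible with $(B,u')$, with solution $h'$, then*
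$$\min_B\,(u-u')\le h-h'\le\max_B\,(u-u').$$

*Proof.* The averaging proof of the maximum principle does not require $c_{xy}=c_{yx}$. So the proofs of the lemma, of uniqueness and of existence apply word for word, with $\gamma$ non-symmetric. The inequalities are the maximum principle for the $\gamma$-harmonic function $h-h'$. $\square$

In this setting $L$ is generally not a gradient. For interior vertices $x,y$ joined by a single edge,
$$\frac{\partial\, Lh(x)}{\partial h(y)}-\frac{\partial\, Lh(y)}{\partial h(x)}=\frac{\mathcal E_{xy}-\mathcal E_{yx}}{(h(x)-h(y))^2}.$$
The identity $L=\nabla\log M$, on which the variational proof rests, is therefore unavailable.

### The companion results of Abrams and Kenyon

Return to symmetric energies. Two further facts from [1] follow in a few lines.

*The solution $h$ is the unique maximizer of $M$ on $P$* [1, Theorem 2]. For $f\in P$, put
$$r_{xy}=\frac{f(x)-f(y)}{h(x)-h(y)}>0.$$
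Using $\log r\le r-1$ and then grouping terms by vertex gives
$$\log\frac{M(f)}{M(h)}\le\sum_{e\in E}\mathcal E_e\,(r_e-1)=\sum_{x\in V}\bigl(f(x)-h(x)\bigr)\,Lh(x)=0.$$
The last sum vanishes because $f=h$ on $B$ and $Lh=0$ off $B$. Equality forces every $r_e=1$, and hence $f=h$.

*There are no other complex solutions* [1, proof of Theorem 3]. Suppose that $h:V\to\mathbb C$ extends $u$, takes different values at the two ends of each edge, and satisfies $Lh=0$ off $B$. The formula in the lemma with $k=\bar h$ gives $\gamma>0$ and $\Delta_\gamma h=\overline{Lh}=0$ off $B$. By the maximum principle, $\operatorname{Im}h=0$.

The orientation induced by $h$ clearly satisfies (C1) and (C3). It satisfies (C2) because a vanishing sum $Lh(x)$ must have terms of both signs. So the complex solutions are exactly those of Section 2, one for each compatible orientation.
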